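\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dperf}{\mathsf{D}^{\mathrm{perf}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
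\newcommand{\cX}{\mathcal{X}}
\newcommand{\kos}{/\!\!/}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\smodu}{\underline{\mathsf{mod}}}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Thick}{Thick}

\title{Ore's theorem for the stable module category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We determine the finite groups whose stable module category, over a field of characteristic $p$, has a distributive lattice of thick subcategories: they are the groups in which every element of order $p$ has $p$-nilpotent centralizer. This answers a question of Gratz and Stevenson. Both this result and their characterization of $p$-nilpotent groups are cases of one criterion, valid for every subquotient of the bounded derived category by tensor ideals, in which distributivity can be weakened to modularity. We also confirm the expectation of Benson, Carlson, and Rickard that every non-zero closed subvariety of the nucleus supports infinitely many thick subcategories.
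\end{abstract}

\maketitle

\section{Introduction}

The structure of a finite group $G$ can often be read off from a lattice attached to it. Ore \cite{Ore} recognized the cyclic groups by distributivity of their subgroup lattices. Gratz and Stevenson \cite[Corollary~5.3]{GS} recently found a derived counterpart: over an algebraically closed field $k$ of characteristic $p$, the thick subcategories of $\Db(kG)$, or of $\Dperf(kG)$, form a distributive lattice exactly when $G$ is $p$-nilpotent. They ask what happens for the stable category \cite[Question~8.5]{GS}. Our answer is:

\begin{thm*}[Corollary~\ref{cor:stable}]
For a finite group $G$ and any field $k$ of characteristic $p$ the following are equivalent:
\begin{itemize}
\item[(1)] the centralizer of every element of order $p$ in $G$ is $p$-nilpotent;
\item[(2)] the lattice of thick subcategories of $\smodu kG$ is distributive;
\item[(3)] the lattice of thick subcategories of $\smodu kG$ is modular;
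\item[(4)] support identifies the thick subcategories of $\smodu kG$ with the specialization closed subsets of $\Proj \HH^*(kG)$.
\end{itemize}
\end{thm*}

The three categories $\Db(kG)$, $\Dperf(kG)$ and $\smodu kG$ can be treated at once. Each thick tensor ideal of $\Db(kG)$ is the category $\sfD_V$ of complexes supported on a specialization closed subset $V$ of $\Spec H^*(G,k)$. The \emph{nucleus} is the part of this spectrum which comes from elementary abelian $p$-subgroups whose centralizer is not $p$-nilpotent.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $U\subseteq V$ be specialization closed subsets of $\Spec H^*(G,k)$. If $V\setminus U$ misses the nucleus then the lattice of thick subcategories of $\sfD_V/\sfD_U$ is distributive, and it is described by supports over $\HH^*(kG)$. Otherwise it is infinite, it is not modular, and it satisfies neither semidistributive law.
\end{thm*}

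The nucleus was introduced by Benson, Carlson, and Robinson \cite{BCRo}, and Benson \cite{Ben} showed that it governs the modules in the principal block with no cohomology. Benson, Carlson, and Rickard \cite{BCRi} classified the thick subcategories of the stable category of the \emph{principal} block when the nucleus is trivial; see \cite[\S2]{BIKsurvey} for the version modulo the nucleus. So the positive half of our theorem is known for that block, and what we add to it is the other blocks. There group cohomology no longer suffices, as Carlson and Rickard \cite{CR} observed.

In the negative direction only examples seem to have been known. The lattice for $\smodu k(C_3\times S_3)$ in characteristic $3$ is shown to be non-distributive in \cite[Example~8.8]{GS}. On the strength of their own examples the authors of \cite{BCRi} predicted that there are infinitely many thick subcategories on every non-zero closed homogeneous subvariety of the nucleus. We prove this in Corollary~\ref{cor:infinite}.

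The proofs work one prime at a time and rely on the stratification theorem of Benson, Iyengar, and Krause \cite{BIK11b}. We first pass to a centralizer, adapting an argument of Benson, and then treat separately the cases where it is and is not $p$-nilpotent. We finish with examples and two questions.

\section{Notation}

Throughout $G$ is a finite group and $k$ is an arbitrary field of characteristic $p>0$. We write $\Thick(\sfT)$ for the lattice of thick subcategories of $\sfT$, and $\thick(X)$ and $\Loc(X)$ for the thick and localizing subcategories generated by $X$. A lattice is \emph{modular} if $a\leq c$ implies $a\vee(b\wedge c)=(a\vee b)\wedge c$. It is \emph{meet semidistributive} if $a\wedge b=a\wedge c$ implies $a\wedge(b\vee c)=a\wedge b$, and \emph{join semidistributive} if the dual law holds. All three conditions follow from distributivity and pass to sublattices.

Set $H_G=H^*(G,k)$ and let $\fm$ be its ideal of positive degree elements. Elements, ideals and primes of graded rings are always homogeneous. Let $\sfK(G)$ be the homotopy category of injective $kG$-modules. It is a compactly generated tensor triangulated category, with unit $\one$, whose compact objects form $\Db(kG)$ \cite{BK}. We freely use that a compact object in the localizing subcategory generated by a set of compact objects lies in the thick subcategory they generate \cite{Nee}.

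The ring $R=\HH^*(kG)$ is the cohomology ring $H^*(G,kG^{\mathrm{ad}})$ with coefficients in the conjugation module \cite{SW}. It is graded commutative and finite over $H_G$, and we denote by $\pi\colon\Spec R\to\Spec H_G$ the induced map. The structure maps $kG^{\mathrm{ad}}\otimes X\to X$ give an action of $R$ on $\sfK(G)$ extending that of $H_G$.

Let $A$ be a graded commutative ring, finite over $H_G$, with such an extended action. For $\fp\in\Spec A$ there is a local cohomology functor $\Gamma_\fp$ on $\sfK(G)$, and $\supp_AX=\{\fp\mid\Gamma_\fp X\neq0\}$. We need the following facts. The first three are in \cite{BIK08,BIK11a}, the fourth in \cite[\S7]{BIK12}, and the last in \cite{BIK11b}.

\begin{itemize}
\item[(F1)] The category $\Gamma_\fp\sfK(G)$ is compactly generated by the localized Koszul objects $(X\kos\fp)_\fp$ with $X$ a simple module. Elements outside $\fp$ act invertibly on it, and each of its compact objects is killed by a power of $\fp$. There are no non-zero maps between the categories attached to incomparable primes.
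\item[(F2)] We have $\Loc(X)=\Loc(\Gamma_\fp X\mid \fp\in\Spec A)$. A non-zero $\Gamma_\fp\sfK(G)$ is \emph{minimal}, i.e.\ has no proper non-zero localizing subcategory, if and only if $\Hom^*(X,Y)\neq0$ for all its non-zero objects $X$ and $Y$.
\item[(F3)] For $X\in\Db(kG)$ the set $\supp_AX$ is the support of the finitely generated $A$-module $\Ext^*(X,X)$, and $\supp_A(X\kos\fp)=\supp_AX\cap\overline{\{\fp\}}$.
\item[(F4)] Let $G'\leq G$, possibly $G'=G$, and let $A\to A'$ be a finite map to a ring acting on $\sfK(G')$ for which restriction and induction are $A$-linear. Then $\Res\Gamma_\fp\cong\bigoplus\Gamma_{\fp'}\Res$ and $\Gamma_\fp\Ind\cong\bigoplus\Ind\Gamma_{\fp'}$, where $\fp'$ runs over the finitely many, pairwise incomparable, primes of $A'$ over $\fp$.
\item[(F5)] For $\fp\in\Spec H_G$ the category $\Gamma_\fp\sfK(G)$ is non-zero and has no proper non-zero localizing tensor ideal. If $G$ is a $p$-group it is minimal.
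\end{itemize}

If $\fp'\in\Spec H_{G'}$ lies over $\fp\in\Spec H_G$ then
\begin{equation}\label{eq:detect}
\Gamma_{\fp'}\Res X\neq0\quad\text{for every non-zero }X\in\Gamma_\fp\sfK(G).
\end{equation}
Indeed, the objects killed by $\Gamma_{\fp'}\Res$ form a localizing tensor ideal which does not contain $\Gamma_\fp\one$, so (F5) applies.

For $V\subseteq\Spec H_G$ specialization closed, $\sfD_V\subseteq\Db(kG)$ consists of the complexes supported in $V$. Thus $\sfD_{\{\fm\}}=\Dperf(kG)$ and $\Db(kG)/\sfD_{\{\fm\}}\cong\smodu kG$. We identify $\Thick(\sfD_V/\sfD_U)$ with the interval $[\sfD_U,\sfD_V]$ in $\Thick(\Db(kG))$. Let $\sfT_\fp(G)$ denote the compact objects of $\Gamma_\fp\sfK(G)$.

\begin{lem}\label{lem:interval}
If $\fp\in V\setminus U$ then $\Thick(\sfT_\fp(G))$ is isomorphic to an interval in $\Thick(\sfD_V/\sfD_U)$. If $V\setminus U=\{\fp\}$ it is the whole lattice.
\end{lem}
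\begin{proof}
Replacing $V$ by $V'=U\cup\overline{\{\fp\}}$ and $U$ by $V'\setminus\{\fp\}$ we may assume $V\setminus U=\{\fp\}$. Then $\Gamma_\fp\sfK(G)\cong\Loc(\sfD_V)/\Loc(\sfD_U)$ by \cite[\S6]{BIK08}. So $\sfT_\fp(G)$ is the idempotent completion of $\sfD_V/\sfD_U$ by \cite{Nee}, and idempotent completion does not change the lattice of thick subcategories.
\end{proof}

An \emph{origin} of $\fp\in\Spec H_G$ is a pair $(E,\fe)$, where $E\leq G$ is an elementary abelian $p$-subgroup and $\fe\in\Spec H_E$ lies over $\fp$ and does not come from a proper subgroup of $E$. By Quillen's stratification every prime has an origin, unique up to conjugation in $G$; see \cite{Qui} and \cite[\S9]{BIK11b}. The \emph{nucleus} is the set of primes for which $C_G(E)$ is not $p$-nilpotent. As subgroups of $p$-nilpotent groups are $p$-nilpotent, this agrees with the description in the introduction. We allow $E=1$, so $\fm$ is in the nucleus precisely when $G$ is not $p$-nilpotent.

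\section{Reduction to a centralizer}\label{sec:reduction}

In this section and the next two we fix $\fp\in\Spec H_G$ with origin $(E,\fe)$. We set $C=C_G(E)$ and let $\fq\in\Spec H_C$ be the image of $\fe$. Let $N$ be the stabilizer of $\fe$ in $N_G(E)$ and put $W=N/C$. The group $W$ acts on $H_C$ and fixes $\fq$. Since $E$ is central in $C$, the pair $(E,\fe)$ is the only origin of $\fq$.

\begin{lem}\label{lem:det}
Every element of $H_E$ has a $p^n$-th power, for some $n$, in the image of $H_C$. Moreover, there are $b_1,\ldots,b_{|W|}\in H_C$ such that the determinant of the matrix $(g(b_i))_{g\in W,\,i}$ does not lie in $\fq$.
\end{lem}
\begin{proof}
For $\lambda\in\Hom(E,\mathbb{F}_p)$ let $x_\lambda\in H^2(E,k)$ be its Bockstein. Write $[C:E]=p^nm$ with $m$ prime to $p$. As $E$ is central, the Evens norm of $1+x_\lambda$ from $E$ to $C$ restricts to $(1+x_\lambda^{p^n})^m$. So some $y_\lambda\in H_C$ restricts to $x_\lambda^{p^n}$. Modulo nilpotents $H_E$ is generated by the $x_\lambda$, or by their square roots if $p=2$, and the first claim follows.

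If $\mu\neq0$ then $x_\mu\notin\fe$, since otherwise $\fe$ would come from $\ker\mu$. Given $1\neq g\in W$ pick $\lambda$ with $\mu=g\lambda-\lambda\neq0$. Then $g(y_\lambda)-y_\lambda$ restricts to $x_\mu^{p^n}$ and so is not in $\fq$. Thus $W$ acts faithfully on the commutative domain $H_C/\fq$. By Dedekind's lemma the vectors $(g(b))_{g\in W}$, for $b$ homogeneous, span a space of dimension $|W|$ over its field of fractions. We choose the $b_i$ to give a basis. They have even degree if $p$ is odd, so the determinant makes sense in $H_C$.
\end{proof}

By (F1) and (F4) we have functors
\[
F=\Gamma_\fq\Res\colon\Gamma_\fp\sfK(G)\to\Gamma_\fq\sfK(C)
\quad\text{and}\quad
I=\Ind\colon\Gamma_\fq\sfK(C)\to\Gamma_\fp\sfK(G),
\]
each of which is left and right adjoint to the other. In particular both preserve coproducts and compact objects. Part (1) below is the Mackey argument behind Benson's equivalence for modules supported on a line \cite{Ben}; see also \cite[\S5]{CR}. Part (2) is a form of Galois descent.

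\begin{prop}\label{prop:galois}
For $Y\in\Gamma_\fq\sfK(C)$ and $X\in\Gamma_\fp\sfK(G)$ we have
\begin{itemize}
\item[(1)] $FIY\cong\bigoplus_{g\in W}{}^gY$;
\item[(2)] $IFX\cong\bigoplus_i\Sigma^{-|b_i|}X$.
\end{itemize}
\end{prop}
\begin{proof}
The summand of $\Res\Ind Y$ indexed by $CgC$ in the Mackey formula is induced from the restriction of ${}^gY$ to $C\cap{}^gC$. Suppose $\Gamma_\fq$ does not kill it. By (F4) some prime of $H_{C\cap{}^gC}$ lies over both $\fq\in\Spec H_C$ and ${}^g\fq\in\Spec H_{{}^gC}$. An origin of this prime is an origin of both $\fq$ and ${}^g\fq$. Hence $(E,\fe)={}^g(E,\fe)$, that is $g\in N$. For $g\in N$ the summand is ${}^gY$, and this proves (1).

Now take $Y=FX$ and write $\Ind\Res X=k(G/C)\otimes X$. Then (1) becomes
\begin{equation}\label{eq:mackey}
FIFX\cong\bigoplus_{g\in W}gC\otimes FX.
\end{equation}
In these terms $F$ sends the unit $X\to IFX$ to the diagonal and the counit $IFX\to X$ to the sum. If $a\in H_C\otimes Z(kC)$ acts on $FX$ then $FI(a)$ acts on the summand indexed by $g$ as $g(a)$.

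The maps $b_i\colon\Sigma^{-|b_i|}FX\to FX$ have adjoints $\Sigma^{-|b_i|}X\to IFX$, which assemble into a map $\phi\colon\bigoplus_i\Sigma^{-|b_i|}X\to IFX$. By the above $F\phi$ is the matrix $(g(b_i))$, which is invertible by Lemma~\ref{lem:det} and (F1). So $F$ kills the cone of $\phi$, and $\phi$ is an isomorphism by \eqref{eq:detect}.
\end{proof}

\begin{cor}\label{cor:reduction}
The lattice $\Thick(\sfT_\fp(G))$ is isomorphic to the sublattice of $\Thick(\sfT_\fq(C))$ formed by the $W$-stable thick subcategories.
\end{cor}
\begin{proof}
By the proposition, applying $F$ or $I$ and taking the thick closure gives mutually inverse order preserving maps.
\end{proof}

\section{Distributivity away from the nucleus}

Suppose now that $C$ has a normal $p$-complement $O$. The group $C$ acts by conjugation on $kO$, and the fixed ring $Z=(kO)^C$ is central in $kC$. So $S=H_C\otimes_kZ$ acts on $\sfK(C)$. The group $W$ acts on $S$.

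\begin{lem}\label{lem:minC}
If $\fs\in\Spec S$ lies over $\fq$ then $\Gamma_\fs\sfK(C)$ is zero or minimal.
\end{lem}
\begin{proof}
We restrict to the normal subgroup $O\times E$ of $C$. Since $\mathbb{F}_pO$ is a product of matrix algebras over finite fields, $kO$ is a product of matrix algebras over finite extensions $k_j$ of $k$. So $k(O\times E)$ is Morita equivalent to $\prod_jk_jE$. The ring
\[
S'=H_E\otimes_kZ(kO)=\prod_jH^*(E,k_j)
\]
acts on $\sfK(O\times E)$, and each $\Gamma_{\fs'}\sfK(O\times E)$, for $\fs'\in\Spec S'$, is minimal by (F5) over the fields $k_j$.

The fixed ring of $C$ on $S'$ is $H_E\otimes Z$. By Lemma~\ref{lem:det} each of its elements has a $p^n$-th power in the image of $S$, so $\Spec(H_E\otimes Z)\to\Spec S$ is injective. Hence $C$ permutes transitively the primes of $S'$ over $\fs$.

Let $X,Y\in\Gamma_\fs\sfK(C)$ be non-zero. Their restrictions to $O\times E$ are non-zero by \eqref{eq:detect}. The supports of these restrictions over $S'$ are $C$-stable and lie over $\fs$, so they coincide. By (F4) the restrictions therefore have non-zero summands in a common minimal category, and so
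\[
0\neq\Hom^*_{O\times E}(X,Y)\cong\Hom^*_C(k(C/OE)\otimes X,Y).
\]
As $C/OE$ is a $p$-group, $k(C/OE)$ is filtered by trivial modules. Thus $\Hom_C^*(X,Y)$ is non-zero and we conclude by (F2).
\end{proof}

The next step is to see that Hochschild cohomology is large enough to separate the resulting pieces of $\Gamma_\fp\sfK(G)$.

\begin{prop}\label{prop:minG}
If $\fp$ is not in the nucleus and $\fr\in\Spec R$ lies over $\fp$ then $\Gamma_\fr\sfK(G)$ is zero or minimal.
\end{prop}
\begin{proof}
By (F4) the category $\Gamma_\fr\sfK(G)$ is a direct factor of $\Gamma_\fp\sfK(G)$. We claim that any two of its non-zero compact objects $X$ and $Y$ satisfy
\begin{equation}\label{eq:samesupp}
\supp_SFX=\supp_SFY.
\end{equation}
Suppose instead that $\fs$ is in the support of $FX$ but not of $FY$. The objects $\Res X$ and $\Res Y$ are the direct sums of their components at the primes $\fs'$ of $S$ over $\fp$. Each component is compact in $\Gamma_{\fs'}\sfK(C)$, so is killed by a power of $\fs'$. Choose $u\in S\setminus\fs$ lying in a sufficiently high power of each $\fs'\neq\fs$. Then $u$ kills $\Res Y$, and it kills the complement of $FX$ in $\Res X$.

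Since $Z\subseteq(kG)^C$ we can map $S$ to $H^*(C,kG^{\mathrm{ad}})$ and then transfer to $R$. For $a\in S$ of degree $d$ the element $\tr(a)\in R$ acts on $X$ as the composite
\[
X\longrightarrow\Ind\Res X\xrightarrow{\ \Ind(a)\ }\Sigma^d\Ind\Res X\longrightarrow\Sigma^dX,
\]
and similarly on $Y$. Thus $r_i=\tr(ub_i)$ kills $Y$. It follows from (F1) that $r_i\in\fr$, and then that $r_i$ acts nilpotently on $X$. By the choice of $u$ and the description following \eqref{eq:mackey}, the functor $F$ sends the action of $r_i$ on $X$ to the action on $FX$ of
\[
t_i=\sum_{g\in W}g(u)g(b_i)\in S.
\]
So $t_i$ is nilpotent on $\Gamma_\fs FX\neq0$, whence $t_i\in\fs$ for all $i$. But $\det(g(b_i))\notin\fs$ by Lemma~\ref{lem:det}. This forces $u\in\fs$, a contradiction, and \eqref{eq:samesupp} follows.

Now let $M\in\Gamma_\fr\sfK(G)$ be any non-zero object. By \eqref{eq:detect} there is an $\fs\in\supp_SFM$. Pick a non-zero compact object $Y'$ of $\Gamma_\fs\sfK(C)$. Lemma~\ref{lem:minC} gives $Y'\in\Loc(FM)$, so by Proposition~\ref{prop:galois} the non-zero compact object $Y=IY'$ of $\Gamma_\fp\sfK(G)$ lies in $\Loc(IFM)=\Loc(M)$. For every compact $X\in\Gamma_\fr\sfK(G)$ we have $FX\in\Loc(FY)$ by \eqref{eq:samesupp} and Lemma~\ref{lem:minC}. Applying $I$ gives $X\in\Loc(Y)\subseteq\Loc(M)$. These objects $X$ generate $\Gamma_\fr\sfK(G)$, so $\Loc(M)=\Gamma_\fr\sfK(G)$.
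\end{proof}

The passage from minimality to thick subcategories is the usual one, as in \cite[\S6]{BIK11a}. We write $\supp_R\cU$ for the union of the supports of the objects of $\cU$.

\begin{thm}\label{thm:class}
If $V\setminus U$ misses the nucleus then $\cU\mapsto\supp_R\cU$ is an isomorphism from $\Thick(\sfD_V/\sfD_U)$ to the lattice of specialization closed subsets $\Phi\subseteq\Spec R$ with $\pi^{-1}U\subseteq\Phi\subseteq\pi^{-1}V$.
\end{thm}
\begin{proof}
Let $M$ be the quotient of $kG$ by its radical. The kernel of $R\to\Ext^*(M,M)$ consists of nilpotent elements \cite[Proposition~4.4]{SS}. So by (F3) the object $M\kos\fr$ has support $\overline{\{\fr\}}$ for each $\fr\in\Spec R$. By (F4) we have $\supp_{H_G}X=\pi(\supp_RX)$. It follows that the map takes values in the stated lattice, and that each $\Phi$ is the image of the subcategory of all complexes supported in $\Phi$.

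It remains to show that if $\sfD_U\subseteq\cU\subseteq\sfD_V$ and $X\in\Db(kG)$ has $\supp_RX\subseteq\supp_R\cU$ then $X\in\cU$. Let $\fr\in\supp_RX$. If $\pi(\fr)\in U$ then $\Gamma_\fr X$ lies in $\Loc(\sfD_U)\subseteq\Loc(\cU)$. If not, choose $Y\in\cU$ with $\Gamma_\fr Y\neq0$. Then $\Gamma_\fr X\in\Loc(\Gamma_\fr Y)\subseteq\Loc(\cU)$ by Proposition~\ref{prop:minG} and (F2). Using (F2) again, $X\in\Loc(\cU)$, and as $X$ is compact it lies in $\cU$.
\end{proof}

\section{Non-distributivity on the nucleus}\label{sec:nucleus}

We keep the notation of Section~\ref{sec:reduction} and set $\Lambda=k(C/E)$ and $\sfT=\sfT_\fq(C)$. The plan is to build configurations of objects in $\Db(\Lambda)$ and move them to $\sfT$.

Form the Koszul object $\one\kos\fq$ as the tensor product of the cones on a finite $W$-stable set of generators of $\fq$. Inflating along $C\to C/E$ we obtain an exact functor
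\[
\kappa\colon\Db(\Lambda)\to\sfT,\qquad\kappa X=(X\otimes\one\kos\fq)_\fq,
\]
with ${}^g\kappa X\cong\kappa({}^gX)$ for $g\in N$. It preserves and reflects orthogonality, as we now show using the coaction of a central subgroup in the manner of Broto and Henn \cite{BH}.

\begin{lem}\label{lem:kappa}
For $X,Y\in\Db(\Lambda)$ we have $\Hom^*_\sfT(\kappa X,\kappa Y)=0$ if and only if $\Ext^*_\Lambda(X,Y)=0$. Moreover, $\thick(\kappa\Lambda)=\sfT$.
\end{lem}
\begin{proof}
Put $M=\Hom_k(X,Y)$. By Nakayama's lemma, applied to each cone in turn, $\Hom^*_\sfT(\kappa X,\kappa Y)$ vanishes if and only if $\Ext^*_{kC}(X,Y)_\fq=H^*(C,M)_\fq$ does. As $E$ is central and acts trivially on $M$, the Lyndon--Hochschild--Serre spectral sequence reads
\[
H^s(C/E,M)\otimes H^t(E,k)\Longrightarrow H^{s+t}(C,M).
\]
So if $\Ext^*_\Lambda(X,Y)=H^*(C/E,M)$ is zero then so is $H^*(C,M)$.

Otherwise the classes of lowest degree survive and $H^*(C,M)\neq0$. Let $m\neq0$ be a class of lowest degree $d$ in it. The multiplication $\mu\colon E\times C\to C$ is a homomorphism and induces
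\[
\mu^*\colon H^*(C,M)\to H_E\otimes H^*(C,M),
\]
with $\mu^*(m)=1\otimes m$ for degree reasons. For $a\in H_C$ the component of $\mu^*(am)=\mu^*(a)\mu^*(m)$ in $H_E\otimes H^d(C,M)$ is $\res_E(a)\otimes m$. So the annihilator of $m$ is contained in $\ker(\res_E)\subseteq\fq$, and $H^*(C,M)_\fq\neq0$.

In particular $\kappa$ kills no non-zero object. For a finite dimensional $kC$-module $M'$ the module $M'\otimes\Lambda\cong\Ind_E^C\Res M'$ is filtered by copies of $\Lambda$. Hence $\Loc(\kappa\Lambda)$ is a non-zero tensor ideal. It equals $\Gamma_\fq\sfK(C)$ by (F5), and so $\thick(\kappa\Lambda)=\sfT$.
\end{proof}

For the rest of the section we assume that $C$ is not $p$-nilpotent. Let $P$ be the projective cover of $k$ over $\Lambda$. Let $L$ be the direct sum of the non-trivial simple $\Lambda$-modules and let $Q\cong\Lambda f$ be its projective cover, where $f$ is an idempotent. A finite dimensional module is killed by $f$ exactly when all its composition factors are trivial. Put $B=f\Lambda f$. This is a symmetric algebra and $fL$ is the sum of its simple modules.

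\begin{lem}\label{lem:nonproj}
We have $\Ext^1_\Lambda(k,L)\neq0$, and $\Ext^i_B(fP,fL)\neq0$ for all $i\geq0$.
\end{lem}
\begin{proof}
Suppose all composition factors of $P$ were trivial. Then the subgroup of $C/E$ generated by the elements of order prime to $p$ would act trivially on the projective module $P$. It would therefore have order prime to $p$ and be a normal $p$-complement. Since $E$ is central, the Schur--Zassenhaus theorem would lift it to a normal $p$-complement of $C$, which does not exist. Thus $fP\neq0$, and the first radical layer of $P$ with a non-trivial factor gives $\Ext^1_\Lambda(k,L)\neq0$.

As $B$ is self-injective, it remains to show that $fP$ is not projective. If it were, then $Q'=\Lambda f\otimes_BfP$ would be a non-zero module in $\add Q$. The kernel of the natural map $Q'\to P$ is killed by $f$, while the socle of $Q'$ has no trivial summand, so this map would be injective. It would then split, giving $P\cong Q'\in\add Q$, which is false.
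\end{proof}

Applying $\Lambda f\otimes_B-$ to a minimal projective resolution of $fP$ gives a complex $\cdots\to Q_1\to Q_0\to P$ with each $Q_i$ a non-zero module in $\add Q$. For $n\geq1$ let
\[
X_n=(Q_{n-1}\to\cdots\to Q_0\to P),
\]
with $P$ in degree $0$. These complexes are familiar from iterated tilting mutation \cite{AI}. They are built from $P$ by successive minimal right $\add Q$-approximations, so each is preserved, up to isomorphism, by the automorphisms of $C/E$. The same is true of $P$, $Q$ and $L$. We also consider
\[
J=\RHom_B(f\Lambda,fL)\quad\text{and}\quad M_n=\tau^{\leq n-1}J\in\Db(\Lambda).
\]
By adjunction $\RHom_\Lambda(X,J)\cong\RHom_B(fX,fL)$. In particular $fJ\cong fL$, so $f$ kills $H^iJ$ for $i>0$. On the other hand $\Hom_\Lambda(P,H^iJ)\cong\Ext^i_B(fP,fL)$, so $H^iJ\neq0$ for all $i\geq0$.

\begin{lem}\label{lem:family}
For $m,n\geq1$ we have $\Ext^*_\Lambda(X_m,M_n)=0$ if and only if $m=n$. Moreover, $\thick(k,M_n)=\Db(\Lambda)$.
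\end{lem}
\begin{proof}
The complex $X_m$ is the cone of $Q_{<m}\to P$, where $Q_{<m}=(Q_{m-1}\to\cdots\to Q_0)$. The map $M_n\to J$ gives a commutative square
\[
\begin{array}{ccc}
\Ext^i_\Lambda(P,M_n)&\longrightarrow&\Ext^i_\Lambda(Q_{<m},M_n)\\
\big\downarrow&&\big\downarrow\\
\Ext^i_B(fP,fL)&\longrightarrow&\Ext^i_B(fQ_{<m},fL).
\end{array}
\]
The right-hand map is bijective since $fM_n\cong fJ$. The left-hand map is bijective for $i<n$ and has zero source for $i\geq n$. By minimality of the resolution the bottom map is bijective for $i<m$ and has zero target for $i\geq m$. So if $m=n$ the top map is bijective for all $i$. If $m\neq n$ then in degree $i=\min(m,n)$ exactly one of its source and target vanishes, by Lemma~\ref{lem:nonproj}. This proves the first claim.

The unit $L\to H^0J$ induces a map $L\to M_n$ whose cone has cohomology killed by $f$, and so lies in $\thick(k)$. Thus $\thick(k,M_n)$ contains every simple module.
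\end{proof}

\begin{thm}\label{thm:nucleus}
If $\fp$ lies in the nucleus then $\Thick(\sfT_\fp(G))$ is infinite, is not modular, and is neither meet nor join semidistributive.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:reduction} we may work with $W$-stable thick subcategories of $\sfT$. The subcategories
\[
\cP=\thick(\kappa P),\quad\cQ=\thick(\kappa Q),\quad\cL=\thick(\kappa L),\quad\cX_n=\thick(\kappa X_n)
\]
are all $W$-stable. We use Lemma~\ref{lem:kappa} throughout. It gives $\cP\vee\cQ=\sfT$, and hence $\cX_n\vee\cQ=\sfT$ for all $n$. Since $\Lambda$ is symmetric, $P$ and $L$ are orthogonal in both directions, as are $Q$ and $k$. So the same is true of $\cP$ and $\cL$, and of $\cQ$ and $\kappa k$.

By Lemma~\ref{lem:family} the subcategory $\cX_m$ is left orthogonal to $\kappa M_n$ if and only if $m=n$. So the $\cX_n$ are pairwise distinct and the lattice is infinite.

Suppose the lattice were modular. Then
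\[
\cP\vee(\cQ\wedge(\cP\vee\cL))=(\cP\vee\cQ)\wedge(\cP\vee\cL)=\cP\vee\cL.
\]
By orthogonality $\cP\vee\cL$ is the product $\cP\times\cL$, and the left-hand side is $\cP\times(\cQ\wedge\cL)$. Hence $\cL\subseteq\cQ$ and so $\Hom^*(\kappa k,\kappa L)=0$. This contradicts $\Ext^1_\Lambda(k,L)\neq0$.

An object of $\cQ\wedge\cX_n$ is left orthogonal to $\kappa k$ and $\kappa M_n$. These generate $\sfT$ by Lemma~\ref{lem:family}, so $\cQ\wedge\cX_1=0=\cQ\wedge\cX_2$. However, the cone of $X_1\to X_2$ is $\Sigma^2Q_1$, so $\cQ\wedge(\cX_1\vee\cX_2)$ contains $\kappa Q_1\neq0$. Thus meet semidistributivity fails.

Finally, $\cX_1\wedge\cX_2$ is left orthogonal to $\kappa M_1$ and $\kappa M_2$, and hence to $\kappa H^1J$. So is $\cQ$, because $f$ kills $H^1J$. As $\kappa H^1J\neq0$ we get $\cQ\vee(\cX_1\wedge\cX_2)\neq\sfT$, although $\cQ\vee\cX_1=\sfT=\cQ\vee\cX_2$. Thus join semidistributivity fails too.
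\end{proof}

\section{Applications to the derived and stable categories}

Putting the last two sections together gives the general criterion.

\begin{thm}\label{thm:main}
Let $G$ be a finite group, $k$ a field of characteristic $p$, and $U\subseteq V$ specialization closed subsets of $\Spec H^*(G,k)$. The following are equivalent:
\begin{itemize}
\item[(1)] $V\setminus U$ is disjoint from the nucleus;
\item[(2)] $\Thick(\sfD_V/\sfD_U)$ is distributive;
\item[(3)] $\Thick(\sfD_V/\sfD_U)$ is modular;
\item[(4)] $\Thick(\sfD_V/\sfD_U)$ is meet semidistributive or join semidistributive;
\item[(5)] $\supp_R$ identifies $\Thick(\sfD_V/\sfD_U)$ with the specialization closed subsets of $\Spec\HH^*(kG)$ lying between $\pi^{-1}U$ and $\pi^{-1}V$.
\end{itemize}
If these conditions fail then $\Thick(\sfD_V/\sfD_U)$ is infinite.
\end{thm}
\begin{proof}
Theorem~\ref{thm:class} shows that (1) implies (5). A sublattice of a power set is distributive, so (5) implies (2), which implies (3) and (4). If (1) fails then, by Lemma~\ref{lem:interval} and Theorem~\ref{thm:nucleus}, the lattice is infinite and both (3) and (4) fail.
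\end{proof}

The cases with $U=\varnothing$ and $V$ equal to $\{\fm\}$ or $\Spec H_G$ recover and sharpen the theorem of Gratz and Stevenson.

\begin{cor}
Let $\sfT$ be $\Db(kG)$ or $\Dperf(kG)$. If $G$ is $p$-nilpotent then $\Thick(\sfT)$ is distributive. Otherwise it is infinite, is not modular, and satisfies neither semidistributive law.
\end{cor}
\begin{proof}
The nucleus is empty if $G$ is $p$-nilpotent and contains $\fm$ if it is not.
\end{proof}

\begin{cor}\label{cor:stable}
The following are equivalent:
\begin{itemize}
\item[(1)] $C_G(x)$ is $p$-nilpotent for every $x\in G$ of order $p$;
\item[(2)] $\Thick(\smodu kG)$ is distributive;
\item[(3)] $\Thick(\smodu kG)$ is modular;
\item[(4)] support identifies $\Thick(\smodu kG)$ with the specialization closed subsets of $\Proj\HH^*(kG)$.
\end{itemize}
\end{cor}
\begin{proof}
Take $U=\{\fm\}$ and $V=\Spec H_G$, so that the complement of $\pi^{-1}U$ is $\Proj R$. Every elementary abelian $p$-subgroup $E$ occurs in the origin of some prime, namely the image of the nilradical of $H_E$. So the nucleus is contained in $\{\fm\}$ if and only if $C_G(E)$ is $p$-nilpotent for all $E\neq1$. Since $C_G(E)\leq C_G(x)$ for $x\in E$, this is equivalent to (1).
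\end{proof}

\begin{ex}
In the symmetric group $S_n$ the centralizer of a product of $a$ disjoint $p$-cycles is $(C_p\wr S_a)\times S_{n-ap}$. For odd $p$ the group $C_p\wr S_2$ is not $p$-nilpotent, and $\Thick(\smodu kS_n)$ is distributive exactly when $n<2p$. For $p=2$ it is distributive exactly when $n\leq5$.
\end{ex}

\begin{ex}
Let $p=2$. Centralizers of involutions in $\mathrm{PSL}(2,q)$ are dihedral or elementary abelian, so its stable category has a distributive lattice for every $q$. In contrast $\mathrm{SL}(2,3)$ has a central involution and is not $2$-nilpotent. Its stable category has only two thick tensor ideals, since the cohomology is periodic, but its lattice of thick subcategories is infinite and not modular.
\end{ex}

\begin{ex}
One cannot replace $\HH^*(kG)$ by $H^*(G,k)$, even within a block; compare the examples in \cite[\S4]{CR}. Let $k$ be algebraically closed of characteristic $2$ and let $G=C_3\rtimes D_8$, where the kernel of the action is a Klein four-group $E$. This group is $2$-nilpotent and its non-principal block is Morita equivalent to $kE$. Two points of $\Proj H_E$ exchanged by $D_8$ give different thick subcategories of the stable category of this block with the same support in $\Proj H_G$.
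\end{ex}

\section{Aside: The principal block}

The prediction in \cite{BCRi} concerns the principal block $B_0$ of $kG$. The subcategories constructed in Section~\ref{sec:nucleus} already live there.

\begin{cor}\label{cor:infinite}
Let $V$ be a closed subset of the nucleus which is not contained in $\{\fm\}$. Then there are infinitely many thick subcategories of $\smodu B_0$ whose support is exactly $V$.
\end{cor}
\begin{proof}
Let $\fp$ be a minimal prime in $V$ and put $U=V\setminus\{\fp\}$. We use the notation of Section~\ref{sec:nucleus} for $\fp$. Under Lemma~\ref{lem:interval} the distinct non-zero subcategories $\thick(I\kappa X_n)$ of $\sfT_\fp(G)$ correspond to distinct subcategories $\cU_n$ with $\sfD_U\subsetneq\cU_n\subseteq\sfD_V$.

We claim that $I\kappa X_n$ lies in the principal block. The object $I\kappa k$ does, as it belongs to $\Loc(IF\Gamma_\fp\one)=\Loc(\Gamma_\fp\one)\subseteq\Loc(\one)$. Also
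\[
\Hom^*(I\kappa X_n,I\kappa M_n)\cong\bigoplus_{g\in W}\Hom^*({}^g\kappa X_n,\kappa M_n)=0,
\]
because ${}^g\kappa X_n\cong\kappa X_n$. So the non-principal summand of $I\kappa X_n$ is left orthogonal to both $I\kappa k$ and $I\kappa M_n$. These generate $\sfT_\fp(G)$, by Lemmas~\ref{lem:kappa} and~\ref{lem:family} and Proposition~\ref{prop:galois}, and the claim follows.

Hence the non-principal part of $\cU_n$ is contained in $\sfD_U$, and the subcategories $\cU_n\cap\Db(B_0)$ are pairwise distinct and not contained in $\sfD_U$. They contain the Koszul objects $\one\kos\fp'$ for $\fp'\in U$, so their support is $V$. They contain $\Dperf(B_0)$ since $\fm\in U$, so they give distinct thick subcategories of $\smodu B_0$.
\end{proof}

\section{Questions}

Theorem~\ref{thm:main} shows that the usual weakenings of distributivity define nothing new for these categories. We have not decided whether this extends to all lattice identities.

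\begin{qn}
Can $\Thick(\sfD_V/\sfD_U)$ satisfy a non-trivial lattice identity without being distributive? What happens for $\Dperf(kS_3)$ in characteristic $3$?
\end{qn}

Our criterion concerns the whole group algebra. A non-principal block may have support meeting the nucleus and still have a distributive lattice, and we do not have a criterion for one block at a time.

\begin{qn}
For which blocks $b$ of finite group algebras is $\Thick(\Db(b))$, or $\Thick(\smodu b)$, distributive?
\end{qn}

\end{document}
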